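\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\inv}{\operatorname{inv}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[Stable Matchings with Mallows Preferences]{Counting Stable Matchings with Mallows Preferences: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Levy and Mossel proved that when $n$ men and $n$ women have independent Mallows preferences, the number of stable matchings grows exponentially, at a deterministic rate which is continuous in the Mallows parameter and vanishes at zero. We give a short elementary proof. It rests on one estimate: cutting the market in two changes the logarithm of the number of stable matchings by a bounded amount on average.
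\end{abstract}

\maketitle

\section{Introduction}

Consider a market of $n$ men and $n$ women in which every person has a strict ranking of the other side. A man and a woman \emph{block} a perfect matching if both would rather be together than with their assigned partners, and a perfect matching that no pair blocks is \emph{stable}. Gale and Shapley \cite{GS} showed that every such market has a stable matching. This is the only result about stable matchings that our proof uses.

\subsection{Number of Matchings}

A market can have exponentially many stable matchings \cite{IL}. Karlin, Oveis Gharan and Weber \cite{KOW} proved that it never has more than $C^n$, for an absolute constant $C$. Uniformly random markets are far from this extreme: Pittel \cite{P} found that the expected number is asymptotic to $e^{-1}n\log n$.

Correlation changes the picture. In the model of Mallows \cite{M}, each ranking is a noisy copy of one common order. Hoffman, Levy and Mossel \cite{HLM}, in work that also appears in Levy's thesis \cite{L}, showed that such a market typically has exponentially many stable matchings. Their theorem is the subject of this paper.

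Other work on correlated preferences concerns who is matched with whom. Holzman and Samet \cite{HS} bounded the difference in rank between partners in terms of the disagreement among the rankings, and Wang \cite{W} deduced that in the Mallows model all these differences are $O(\log n)$ with high probability. Gimbert, Mathieu and Mauras \cite{GMM} used a decomposition into blocks to show that, when one side has strongly correlated preferences, the stable partners of each of its members have similar ranks.

\subsection{Notation}

All intervals are intervals of integers. For each $i\in(0,n]$ there is one man and one woman with \textbf{label} $i$. A person is \textbf{above} an integer $t$ if their label is greater than $t$, and \textbf{below} $t$ if it is at most $t$.

A ranking is a permutation $\pi$ of $(0,n]$, whose owner prefers label $k$ to label $j$ when $\pi(k)>\pi(j)$. The \textbf{Mallows measure} with parameter $q\in[0,1)$ gives $\pi$ probability proportional to $q^{\inv(\pi)}$, where
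$$
 \inv(\pi)=\#\{(j,k)\colon j<k,\ \pi(j)>\pi(k)\}.
$$
Thus large labels tend to be preferred, and for $q=0$ the ranking is the identity. In the \textbf{Mallows market of size $n$}, the $2n$ rankings are independent and have this law.

For an interval $I\subseteq\Z$, the \textbf{market on $I$} consists of the people with labels in $I\cap(0,n]$, who keep their relative preferences. Let $X_I$ be the logarithm of its number of stable matchings, with $X_I=0$ if the market is empty, and put $X_n=X_{(0,n]}$. By \cite{GS}, for finite $I$ we have
\begin{equation}\label{eq:trivial}
 0\le X_I\le\log(|I|!)\le |I|^2 .
\end{equation}

\subsection{Statement of the Main Result}

\begin{thm}[Hoffman, Levy and Mossel \cite{HLM}]\label{thm:main}
For each $q\in(0,1)$ there is a number $g(q)\in(0,\infty)$ such that $X_n/n\to g(q)$ in $L^1$, and hence in distribution, as $n\to\infty$. The function $g$ is continuous on $(0,1)$, and $g(q)\to0$ as $q\to0$.
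\end{thm}

The convergence is stated in \cite{HLM} in distribution. We take three ideas from that paper. The first is to factor the count at cutpoints. The second is to detect a cutpoint by a condition that tolerates more disorder farther from the cut, using the fact that couples cross any threshold equally often in the two directions. The third is to obtain positivity from a configuration of two men and two women.

Two changes make the argument short. First, our cutpoint criterion asks only three things of each person above the cut, and nothing of anyone below it. One induction proves the factorization. The probability of the criterion is a product over people, and the independence needed to find many cutpoints, and to place a configuration next to one, is automatic. Second, we use cutpoints to show that $X_n$ is additive up to an error of bounded mean. The existence, finiteness and continuity of $g$ and its limit at zero then follow together. As a result we need none of the following ingredients of \cite{HLM}: the Mallows measure on $\Z$ \cite{GO}, the ergodic theorem, the bound of \cite{KOW}, and estimates conditioned on the preferences near the cut.

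Section~\ref{sec:blocks} derives everything except positivity from approximate additivity. Section~\ref{sec:cut} contains the deterministic cutpoint criterion, and Section~\ref{sec:prob} shows that it is often met. Section~\ref{sec:proof} completes the proof.

\section{Comparison with independent blocks}\label{sec:blocks}

We begin with some standard properties of the Mallows measure (see, for example, \cite{BP,GO}). Let
$$
 L_k=\#\{j<k\colon \pi(j)>\pi(k)\}.
$$
If a ranking is built by inserting the labels $1,2,\dots,n$ in turn, then $L_k$ records where $k$ is inserted. So $\pi\mapsto(L_1,\dots,L_n)$ is a bijection onto $\prod_k\{0,\dots,k-1\}$, and $\inv(\pi)=\sum_kL_k$. Under the Mallows measure the $L_k$ are therefore independent, with $\P(L_k=\ell)=q^\ell/(1+q+\dots+q^{k-1})$ for $0\le\ell<k$. In particular,
\begin{equation}\label{eq:code}
 \P(L_k\ge\ell)\le q^\ell\quad(\ell\ge0),\qquad
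 \P(L_k=\ell)\ge(1-q)q^\ell\quad(0\le \ell<k).
\end{equation}
The measure is also invariant under \textbf{reflection}, which replaces $\pi$ by the permutation $k\mapsto n+1-\pi(n+1-k)$, because reflection preserves $\inv$.

The relative order of the labels in $(0,b]$ is encoded by $L_1,\dots,L_b$, so it is again Mallows distributed. By reflection the same holds for final segments, and hence for all intervals, since an interval is a final segment of an initial segment. Thus the market on a subinterval of $(0,n]$ of length $k$ is a copy of the Mallows market of size $k$. Markets on disjoint intervals are independent, because they use the rankings of different people.

The estimate we are aiming for is
\begin{equation}\label{eq:add}
 \E\bigl|X_{(0,n]}-X_{(0,b]}-X_{(b,n]}\bigr|\le C
 \qquad\text{for all }0\le b\le n\text{ and all }q\in[0,Q],
\end{equation}
where $Q\in(0,1)$ is arbitrary and $C$ depends only on $Q$. Its consequences follow from a familiar block argument in the spirit of Fekete's lemma.

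\begin{prop}\label{prop:limit}
If \eqref{eq:add} holds, then there is a continuous function $g\colon[0,Q]\to[0,\infty)$ with $g(0)=0$ such that $X_n/n\to g(q)$ in $L^1$ for every $q\in[0,Q]$.
\end{prop}

\begin{proof}
Fix $k\ge1$, and put $g_k=\E X_k/k$ and $m=\lfloor n/k\rfloor$. Cut the market successively at $mk,(m-1)k,\dots,k$. Applying \eqref{eq:add} to each cut and \eqref{eq:trivial} to the leftover interval $(mk,n]$ gives
$$
 \E\Bigl|X_n-\sum_{i=1}^mX_{((i-1)k,\,ik]}\Bigr|\le Cm+k^2 .
$$
The summands are independent copies of the bounded variable $X_k$, so the law of large numbers yields
\begin{equation}\label{eq:gk}
 \limsup_{n\to\infty}\E\bigl|X_n/n-g_k\bigr|\le C/k .
\end{equation}
By the triangle inequality, $|g_k-g_l|\le C/k+C/l$ for all $k$ and $l$. Hence $g_k$ converges to a finite limit $g$, and $|g_k-g|\le C/k$ on $[0,Q]$. Letting $k\to\infty$ in \eqref{eq:gk} shows that $X_n/n\to g$ in $L^1$.

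Each $g_k$ is a ratio of polynomials in $q$ with positive denominator, so the uniform limit $g$ is continuous. When $q=0$, stability forces the two people with the largest label to be partners, then the two with the next label, and so on. Thus $g_k(0)=0$ for all $k$, and $g(0)=0$.
\end{proof}

\section{A cutpoint criterion}\label{sec:cut}

Nothing in this section is random. For integers $u\le v$, say that a person \textbf{respects} the pair $(u,v)$ if they prefer everyone above $v$ to everyone below $u$. The case $u=v$ is allowed.

Fix a positive integer $R$, to be chosen in the next section. Given $s\in\Z$, define thresholds
$$
 t_0=t_1=t_2=s,\qquad t_r=s+2^rR\quad(r\ge3).
$$
Each person above $s$ has their label in $(t_r,t_{r+1}]$ for exactly one $r\ge2$. Call this person \textbf{orderly for $s$} if they respect the three pairs
$$
 (t_{r-2},t_{r-1}),\qquad(t_{r-1},t_r),\qquad(t_r,t_{r+1}).
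$$
Call $s$ \textbf{good} if everyone above $s$ is orderly for $s$. In that case, for every $r\ge0$,
\begin{equation}\label{eq:good}
 \text{everyone with label in $(t_r,t_{r+3}]$ respects $(t_r,t_{r+1})$.}
\end{equation}

\begin{lemma}\label{lem:cut}
If $s$ is good, then $X_I=X_{I\cap(-\infty,s]}+X_{I\cap(s,\infty)}$ for every interval $I$.
\end{lemma}

The proof works down from the top of the market, showing that nobody is matched far below their own label. The margin shrinks at each step and is zero when we arrive at $s$.

\begin{proof}
We work in the market on $I$, which inherits \eqref{eq:good}. Take a perfect matching that is not blocked by any two people who are both above $s$. We claim that for every $r\ge0$,
\begin{equation}\tag{$H_r$}
 \text{everyone above $t_{r+2}$ prefers their partner to everyone below $t_r$.}
\end{equation}
Preferences are strict, so this includes the assertion that the partner is above $t_r$.

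The claim is vacuous for large $r$. Assume $(H_{r+1})$, and suppose that $(H_r)$ fails for some person $x$ above $t_{r+2}$, say a man. Then he ranks some woman $z$ below $t_r$ at least as highly as his partner. By $(H_{r+1})$ he is below $t_{r+3}$, so by \eqref{eq:good} he respects $(t_r,t_{r+1})$. He therefore prefers every woman above $t_{r+1}$ to $z$, and hence to his partner. In particular, his partner is below $t_{r+1}$.

There are equally many men and women above $t_{r+1}$, and $x$ is one of these men. So some woman $y$ above $t_{r+1}$ also has a partner below $t_{r+1}$. By $(H_{r+1})$ she is below $t_{r+3}$, so by \eqref{eq:good} she respects $(t_{r+1},t_{r+2})$. She therefore prefers $x$ to her partner. Now $x$ and $y$ block the matching and are both above $s$. This contradiction proves the claim.

Statement $(H_0)$ says that everyone above $s$ prefers their partner to everyone below $s$. So no couple, and no blocking pair, has one member on each side of $s$. Applied to a stable matching of the market on $I$, this shows that it is a union of stable matchings of the two sides. Applied to a union of stable matchings of the two sides, it shows that the union is stable. Hence the number of stable matchings on $I$ is the product of the numbers on the two sides.
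\end{proof}

\section{Two probability estimates}\label{sec:prob}

Fix $Q\in(0,1)$. The bounds in this section hold for all $n$ and all $q\in[0,Q]$. Put $\phi=\prod_{j\ge1}(1-Q^j)>0$, and choose $R$ so large that
\begin{equation}\label{eq:R}
 \frac{6Q^{4R}}{1-Q}\le\frac\phi2 .
\end{equation}

\begin{prop}\label{prop:good}
There are constants $\rho,c>0$ and $K<\infty$, depending only on $Q$, such that
\begin{enumerate}[(i)]
\item each integer is good with probability at least $\rho$;
\item for each $m\ge1$, the probability that a given interval of $m^2$ integers contains no good integer is at most $Ke^{-cm}$.
\end{enumerate}
\end{prop}

Since being orderly is a property of one person's ranking, we first consider a single Mallows permutation.

\begin{lemma}\label{lem:respect}
Let $u$ and $h\ge0$ be integers. A given person respects $(u,u)$ with probability at least $\phi$, and fails to respect $(u,u+2h)$ with probability at most $2Q^h/(1-Q)$.
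\end{lemma}

\begin{proof}
Let $\pi$ be the person's ranking. Exactly $k-1-L_k$ smaller labels are ranked behind $k$, so $\pi(k)\ge k-L_k$. Thus $\pi(k)>t$ whenever $L_k<k-t$. By \eqref{eq:code} and the independence of the $L_k$, for every $t\in\Z$,
\begin{equation}\label{eq:top}
 \P\bigl(\pi(k)>t\text{ for all labels }k>t+h\bigr)\ge\prod_{j>h}(1-Q^j)\ge1-\frac{Q^h}{1-Q}.
\end{equation}
For $h=0$ and $t=u$, the product is $\phi$, and the event says that $\pi$ permutes the labels greater than $u$ among themselves. The person then respects $(u,u)$.

For the second assertion take $t=u+h$. By reflection, the bound \eqref{eq:top} also holds for the event that $\pi(j)\le t$ for all labels $j\le t-h$. When both events occur, the person respects $(u,u+2h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Fix $s$, and consider a person with label $s+d\in(t_r,t_{r+1}]$. Each of the three pairs $(u,v)$ that they must respect either equals $(s,s)$ or has even width $v-u\ge8R$. By Lemma~\ref{lem:respect}, \eqref{eq:R} and a union bound, they are orderly with probability at least $\phi/2$. If $d>16R$, then $r\ge4$ and all three widths are at least $2^{r-2}R\ge d/8$, so they fail to be orderly with probability at most $6Q^{d/16}/(1-Q)$. In summary, the probability of failure is at most a number $p_d<1$ which depends only on $d$ and $Q$ and decays exponentially in $d$.

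There are at most two people with each label, and their rankings are independent. So (i) holds with
$$
 \rho=\prod_{d\ge1}(1-p_d)^2>0.
$$

For (ii), choose $m$ candidates $s$ in the interval, spaced $m$ apart. Let $A_s$ be the event that everyone with label in $(s,s+m]$ is orderly for $s$. These $m$ events involve disjoint sets of people, so they are independent, and each has probability at least $\rho$. If no candidate is good, then either no $A_s$ occurs, or for some candidate $s$ a person above $s+m$ is not orderly for $s$. The probability of this is at most
$$
 (1-\rho)^m+2m\sum_{d>m}p_d,
$$
which decays exponentially in $m$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to verify \eqref{eq:add} and to show that the limit is positive.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $Q\in(0,1)$, $q\in[0,Q]$ and $0\le b\le n$. Let $u\le b$ and $v\ge b$ be the good integers nearest to $b$ on either side; they need not lie in $(0,n]$. By Proposition~\ref{prop:good}(ii), each of $b-u$ and $v-b$ is at least $m^2$ with probability at most $Ke^{-cm}$. Hence $\E(v-u)^2\le C$ for a constant $C$ depending only on $Q$. Lemma~\ref{lem:cut} gives
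\begin{align*}
 X_{(0,n]}&=X_{(-\infty,u]}+X_{(u,v]}+X_{(v,\infty)},\\
 X_{(0,b]}&=X_{(-\infty,u]}+X_{(u,b]},\\
 X_{(b,n]}&=X_{(b,v]}+X_{(v,\infty)}.
\end{align*}
Subtracting and using \eqref{eq:trivial}, we obtain
$$
 \bigl|X_{(0,n]}-X_{(0,b]}-X_{(b,n]}\bigr|
 =\bigl|X_{(u,v]}-X_{(u,b]}-X_{(b,v]}\bigr|\le(v-u)^2 .
$$
This proves \eqref{eq:add}. Since $Q$ is arbitrary, Proposition~\ref{prop:limit} gives every assertion of the theorem except that $g(q)>0$.

Now let $0<q\le Q$. Call an even $s\in(0,n]$ a \textbf{switch} if, in the market on $(0,s]$, the four people with labels $s-1$ and $s$ have the following first and second choices:
$$
\begin{array}{l|cc@{\qquad\qquad}l|cc}
 \text{man }s & s & s-1 & \text{woman }s & s-1 & s\\
 \text{man }s-1 & s-1 & s & \text{woman }s-1 & s & s-1
\end{array}
$$
This prescribes $(L_{s-1},L_s)=(0,0)$ for two of the four rankings and $(0,1)$ for the other two. By \eqref{eq:code} it has probability at least $q^2(1-q)^8$. The event is independent of whether $s$ is good, since goodness involves only the rankings of people above $s$.

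If $s$ is a switch and $a\le s-2$, then $X_{(a,s]}\ge\log2$. To see this, take a stable matching on $(a,s-2]$ and extend it by giving either both men or both women of the switch their first choice. Neither extension is blocked by two of these four people, and each of the four prefers their partner to everyone in $(a,s-2]$. So both extensions are stable.

Use Lemma~\ref{lem:cut} to cut $(0,n]$ at every good switch. Switches are even, so each piece that ends at a good switch has length at least two, and contributes at least $\log2$ to $X_n$. Any remaining piece contributes at least $0$. By Proposition~\ref{prop:good}(i),
$$
 \E X_n\ge\lfloor n/2\rfloor\,\rho\,q^2(1-q)^8\log2 .
$$
Dividing by $n$ and letting $n\to\infty$ shows that $g(q)>0$.
\end{proof}

\section{Conclusions and Open Problems}

The proof gives two further facts, both uniformly in $n$ and in $q\in[0,Q]$, and leaves one regime untouched.

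\begin{itemize}
\item The bound $|g_k-g|\le C/k$ in the proof of Proposition~\ref{prop:limit} says that $|\E X_n-ng(q)|\le C$.
\item No couple in a stable matching is separated by a good integer. By Proposition~\ref{prop:good}(ii), the probability that a given person has a partner, in some stable matching, whose label differs from their own by at least $m^2$ is at most $2Ke^{-cm}$. This is a form of the conjecture in \cite{HLM} that partners have similar ranks, and it complements the bound of \cite{W} on the largest difference.
\item Our constants deteriorate as $Q\to1$, and the argument does not determine the behavior of $g(q)$ as $q\to1$. Pittel's result for uniform rankings suggests that $g(q)\to0$.
\end{itemize}

\end{document}
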